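\documentclass[12pt]{amsart}

\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}

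\title{Chow groups, $K$-theory and external powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haution and Merkurjev proved that the $i$th Chow group of a variety of dimension $d$ agrees with the $i$th graded piece of its Grothendieck group of coherent modules once $(d-i)!$ is inverted. We give a simpler proof, in the same generality. The Adams operations are read off from the action of the symmetric group on the external powers of a module. This applies directly to varieties that are singular or not quasi-projective, and requires no Riemann--Roch theorem. We also recover their functorial splitting of the topological filtration.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to compare the Chow groups and the $K$-theory of a variety $X$, away from small primes, without embedding $X$ into a smooth variety.

Let $K'_0(X)$ be the Grothendieck group of coherent $\cO_X$-modules. The modules with support of dimension at most $i$ generate a subgroup $K'_0(X)_{(i)}$, and the rule $[Z]\mapsto[\cO_Z]$ defines a surjection
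\[
\varphi_i\colon \CH_i(X)\to K'_0(X)_{(i/i-1)}:=K'_0(X)_{(i)}/K'_0(X)_{(i-1)}
\]
which commutes with proper push-forwards \cite[Example 15.1.5]{Fulton}. For any variety $X$ of dimension $d$, Haution and Merkurjev showed that $\varphi_i$ becomes bijective when $(d-i)!$ is inverted \cite[Theorem 5.4]{HM}. They also showed that the projection $K'_0(X)_{(i)}\to K'_0(X)_{(i/i-1)}$ splits functorially when $(i+1)!$ is inverted \cite[Theorem 5.8]{HM}. These are Theorems \ref{th:main} and \ref{th:split} below.

The first theorem follows in a few lines once one has Adams operations $\psi_k$ and knows their eigenvalues on cycles and on relations between modules. This principle is not new (see \cite{Soule,Merkurjev,HM}), and the work lies in supplying the operations. In \cite{HM} one embeds $X$ into a smooth variety, takes Soul\'e's operations with supports \cite{Soule} and twists them by Bott's class. The Adams--Riemann--Roch theorem makes the result independent of the embedding, and descent along Chow envelopes removes the hypothesis of quasi-projectivity. The action on relations is then computed by extending divisors to a smooth ambient variety. We replace all of this by the formula
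\[
\Delta_*(\psi_k[M])=[M^{\boxtimes k}],
\]
where $\Delta\colon X\to X^k$ is the diagonal, and both sides are evaluated at a cyclic permutation of the factors. The properties of $\psi_k$ that we need are then read off from Koszul complexes. Besides standard algebraic geometry, we use only Quillen's additivity, d\'evissage, localization and homotopy theorems, and the absolute irreducibility of the irreducible representations of symmetric groups.

In Section \ref{sec:modules} we show that the relations between modules come from families over the affine line. This is a variant of \cite[Proposition 3.13]{HM}, which we prove by Heller's method \cite{Heller}.

In Section \ref{sec:adams} we construct $\psi_k$ and compute its eigenvalues. The link between Adams operations and permutations of tensor factors goes back to Atiyah \cite{Atiyah}; see \cite{BMTW} for complexes with supports. Localizing external powers to the diagonal is an idea of Nori \cite{Nori}. It was developed by K\"ock \cite{Kock}, in whose work the class $\lambda$ below already appears, and by Pappas \cite{Pappas}, who allows singular quasi-projective schemes. Proposition \ref{prop:diagonal} is a concentration theorem of the type proved in \cite{Quart,Thomason92}; we include a proof. What we add is to take the localized power as the \emph{definition} of an operation on $K'_0(X)[1/k]$, for every variety, and to find its action on relations by a homotopy argument. We only treat positive integers $k$ invertible in the base field, which is enough for both theorems.

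The two theorems are deduced in Section \ref{sec:applications}. The proof of the first is complete at the end of \S\ref{sec:kernel}. The second needs in addition a uniqueness argument, adapted from \cite[Chapter III]{BFM}. No result of \cite{HM} is used.\\

Throughout, $F$ is an arbitrary field, and by a variety we mean a separated $F$-scheme of finite type. Modules are coherent. We write $\A^1=\Spec F[t]$, and often omit push-forwards along closed immersions from the notation.

\section{Modules of bounded dimension}\label{sec:modules}

\subsection{The groups \texorpdfstring{$A_i$, $B_i$ and $C_i$}{Ai, Bi and Ci}}

We keep the notation of \cite{HM}. Let $\cM_i(X)$ be the category of $\cO_X$-modules with support of dimension at most $i$, and let $C_i(X)$ be the group of $i$-cycles on $X$. Put
\[
B_i(X)=K_0(\cM_i(X))\quad\text{and}\quad A_i(X)=\Ker\big(B_i(X)\to B_{i+1}(X)\big).
\]
Thus $B_i(X)=K'_0(X)$ for $i\geq\dim X$. By d\'evissage, $B_i(X)$ is the colimit of the groups $K'_0(Z)$ over the closed subschemes $Z\subset X$ of dimension at most $i$, which may be taken reduced. Taking lengths at the points of dimension $i$ gives the exact sequence
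\begin{equation}\label{eq:cycle}
B_{i-1}(X)\to B_i(X)\xra{\gamma}C_i(X)\to 0.
\end{equation}

\subsection{Homotopies}

\begin{dfn}
An \emph{$i$-homotopy} on $X$ is a module $E\in\cM_{i+1}(X\times\A^1)$ on which $t$ and $t-1$ act injectively. For $c=0,1$ we put $E_c=E/(t-c)E$. Since $t-c$ vanishes identically on no component of the support of $E$, we have $E_c\in\cM_i(X)$.
\end{dfn}

\begin{proposition}\label{prop:homotopy}
The group $A_i(X)$ is contained in the subgroup $D_i(X)\subset B_i(X)$ generated by the elements $[E_0]-[E_1]$, where $E$ runs over the $i$-homotopies on $X$.
\end{proposition}
\begin{proof}
Every element of $A_i(X)$ comes from $A_i(Y)$ for some reduced closed subscheme $Y$ of dimension at most $i+1$, so we may assume that $X=Y$. It suffices to factor the projection $B_i(X)\to B_i(X)/D_i(X)$ through $K'_0(X)=B_{i+1}(X)$.

Let $X_j$ be the components of $X$ of dimension $i+1$, with generic points $\eta_j$. For a module $M$, put $M^\circ=\bigoplus_j\cO_{X_j}^{\oplus r_j}$, where $r_j=\dim M_{\eta_j}$. Call a submodule $L\subset M^\circ$ \emph{dense} if $M^\circ/L\in\cM_i(X)$. For any module $N$, every family of linear maps $M^\circ_{\eta_j}\to N_{\eta_j}$ is induced by a morphism $L\to N$ with $L$ dense. Indeed, spread the maps out over an open subscheme $U$, and extend their graph to a submodule $Q\subset M^\circ\oplus N$. If $J$ is an ideal defining $X\smallsetminus U$, then $J^nQ\cap N=0$ for large $n$ by the Artin--Rees lemma, so that $J^nQ$ is the graph of such a morphism.

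In particular $M$ has a \emph{frame}, by which we mean a morphism $\alpha\colon L\to M$, with $L\subset M^\circ$ dense, which is bijective at each $\eta_j$. A frame is injective, because a nonzero submodule of $M^\circ$ is nonzero at some $\eta_j$. Set
\[
\rho(M)=[\Coker\alpha]-[M^\circ/L]\in B_i(X)/D_i(X).
\]
This element does not change when $L$ is shrunk. To see that it is independent of the frame, it is thus enough to compare two frames $\alpha_0,\alpha_1$ with the same source $L$. The morphism
\[
(1-t)\alpha_0+t\alpha_1\colon L[t]\to M[t]
\]
of modules on $X\times\A^1$ is injective, as one sees from the terms of lowest degree in $t$. Hence it is bijective at the generic point of each $X_j\times\A^1$, and its cokernel $E$ lies in $\cM_{i+1}(X\times\A^1)$. For $c=0,1$, the snake lemma shows that $t-c$ is injective on $E$ and that $E_c=\Coker\alpha_c$. Therefore $\rho(M)$ is well defined.

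Let $0\to M'\to M\to M''\to0$ be exact. Its stalks at the points $\eta_j$ split, so there is a morphism $L''\to M$ lifting a frame of $M''$. Together with a frame $L'\to M'$, it gives a frame $L'\oplus L''\to M$, and the snake lemma yields $\rho(M)=\rho(M')+\rho(M'')$. So $\rho$ is defined on $K'_0(X)$. Finally, if $M\in\cM_i(X)$, then $M^\circ=0$ and $\rho(M)=[M]$.
\end{proof}

\begin{corollary}\label{cor:rational}
The cycles in $\gamma(A_i(X))$ are rationally equivalent to zero.
\end{corollary}
\begin{proof}
If $E$ is an $i$-homotopy, then $\gamma[E_c]$ is the fibre over $c$ of the $(i+1)$-cycle $\gamma[E]$ on $X\times\A^1$ \cite[Lemma A.2.7]{Fulton}. The fibres over $0$ and $1$ are rationally equivalent \cite[\S1.6]{Fulton}.
\end{proof}

\section{Adams operations from external powers}\label{sec:adams}

In this section $k\geq2$ is an integer invertible in $F$, and $G$ is the symmetric group on $k$ letters.

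\subsection{Concentration on the diagonal}

Let $P$ be the permutation representation of $G$ over $F$, with basis $v_1,\dots,v_k$, and let $V\subset P$ be spanned by the differences $v_a-v_b$. In the Grothendieck ring $R$ of finite-dimensional representations of $G$ over $F$, put
\[
\lambda=\sum_j(-1)^j[\Lambda^jV].
\]

For a variety $Y$ with an action of $G$, denote by $K'_n(G,Y)$ the $K$-groups of the category of equivariant $\cO_Y$-modules. They are $R$-modules. If $Z\subset Y$ is a $G$-stable closed subscheme, Quillen's localization and d\'evissage theorems \cite[\S5]{Quillen} give a long exact sequence of $R$-modules (see \cite[Theorem 2.7]{Thomason87})
\begin{equation}\label{eq:localization}
\cdots\to K'_{n+1}(G,Y\smallsetminus Z)\to K'_n(G,Z)\to K'_n(G,Y)\to K'_n(G,Y\smallsetminus Z)\to\cdots
\end{equation}

\begin{lemma}\label{lem:koszul}
Let $f_1,\dots,f_k$ be regular functions on $Y$ such that the map $v_a\mapsto f_a$ is equivariant. If the differences $f_a-f_b$ have no common zero, then $\lambda$ annihilates $K'_n(G,Y)$ for all $n$.
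\end{lemma}
\begin{proof}
The equivariant morphism $V\otimes\cO_Y\to\cO_Y$ given by $v_a-v_b\mapsto f_a-f_b$ is surjective. Its Koszul complex is therefore an exact complex of vector bundles, and yields an exact sequence of the exact functors $\Lambda^jV\otimes-$. By the additivity theorem \cite[\S3]{Quillen}, their alternating sum acts as zero on the $K$-groups.
\end{proof}

Let $X$ be a variety. The group $G$ acts trivially on $X$, and on $X^k$ by permuting the factors.

\begin{proposition}\label{prop:diagonal}
The map $\Delta_*\colon K'_0(G,X)[1/\lambda]\to K'_0(G,X^k)[1/\lambda]$ is bijective.
\end{proposition}
\begin{proof}
By \eqref{eq:localization}, it suffices to show that $K'_n(G,Y)[1/\lambda]=0$ for all $n$ and all $G$-stable closed subschemes $Y$ of $X^k\smallsetminus\Delta(X)$. By noetherian induction and \eqref{eq:localization}, we may assume that $Y$ is reduced and nonempty, and we need only find a nonempty $G$-stable open subscheme of $Y$ to which Lemma \ref{lem:koszul} applies.

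Let $K$ be the product of the function fields of the components of $Y$. The $k$ projections $\Spec K\to X$ factor uniquely through the affine scheme $\coprod_x\Spec F(x)$, where $x$ runs over the finitely many points in their images. They are not all equal, since $Y$ avoids the diagonal. So some function on this affine scheme has pull-backs $f_1,\dots,f_k\in K$ which are not all equal, and the map $v_a\mapsto f_a$ is equivariant. The locus in $Y$ where all the $f_a$ are regular and some $f_a-f_b$ is invertible is the required open subscheme.
\end{proof}

\subsection{The operation \texorpdfstring{$\psi_k$}{psi k}}

Let $\tr\colon R\to\mathbb C$ be the value of the Brauer character at a $k$-cycle $\sigma\in G$. That is, we identify the group of $k$th roots of unity in $\overline F$ with that in $\mathbb C$, and add up the eigenvalues of $\sigma$. This is a ring homomorphism. It takes values in $\Z$, because $\sigma$ is conjugate to $\sigma^a$ for all $a$ prime to $k$. The eigenvalues of $\sigma$ on $V$ are the $k$th roots of unity $\zeta\neq1$, hence
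\[
\tr(\lambda)=\prod_{\zeta\neq1}(1-\zeta)=k.
\]
We view $\Z[1/k]$ as an $R[1/\lambda]$-algebra by means of $\tr$, and put
\[
T(X)=K'_0(G,X^k)\otimes_R\Z[1/k].
\]

Every irreducible representation of $G$ over $F$ is absolutely irreducible \cite[Theorem 11.5]{James}, so the quotient of $F[G]$ by its radical is a product of matrix algebras over $F$. D\'evissage and Morita equivalence then give $K'_0(G,X)=K'_0(X)\otimes_\Z R$. Thus Proposition \ref{prop:diagonal} provides an isomorphism
\begin{equation}\label{eq:iso}
\Delta_*\colon K'_0(X)[1/k]\xra{\sim}T(X).
\end{equation}

For an $\cO_X$-module $M$, the external power $M^{\boxtimes k}$ is an equivariant module on $X^k$.

\begin{lemma}\label{lem:additive}
The rule $[M]\mapsto[M^{\boxtimes k}]$ defines a homomorphism $\Psi\colon K'_0(X)[1/k]\to T(X)$.
\end{lemma}
\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact. As the external product over a field is exact in each variable, $M^{\boxtimes k}$ has a $G$-stable filtration with factors $\bigoplus_{|I|=j}M_I$ for $j=0,\dots,k$. Here $I\subset\{1,\dots,k\}$, and $M_I$ is the external product with $M'$ at the places in $I$ and $M''$ elsewhere. The two extreme factors are $M'^{\boxtimes k}$ and $M''^{\boxtimes k}$.

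If $0<j<k$, the $j$th factor is the push-forward of an equivariant module on $\coprod_{|I|=j}X^k$. On this variety, let $f_a$ be the function equal to $1$ on the copies with $a\in I$ and to $0$ on the others. By Lemma \ref{lem:koszul}, the class of the $j$th factor is killed by $\lambda$, hence vanishes in $T(X)$.
\end{proof}

\begin{dfn}
The endomorphism $\psi_k=\Delta_*^{-1}\circ\Psi$ of $K'_0(X)[1/k]$ is called the $k$th \emph{Adams operation}.
\end{dfn}

Both $\Psi$ and $\Delta_*$ commute with restriction to open subschemes and with push-forward along finite morphisms, as is seen on modules. Hence so does $\psi_k$. In particular $\psi_k$ acts on the groups $B_i(X)[1/k]$, compatibly with the maps $B_i(X)\to B_{i+1}(X)$.

\subsection{The action on cycles and on relations}

\begin{proposition}\label{prop:cycles}
On $B_i(X)[1/k]$ we have $\gamma\circ\psi_k=k^{-i}\gamma$.
\end{proposition}
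\begin{proof}
Both sides vanish on the image of $B_{i-1}(X)$, so we may assume that $X$ is integral of dimension $i$. Then $\gamma$ is the rank, and by \eqref{eq:cycle} we have $\gamma\circ\psi_k=a_X\gamma$ for some $a_X\in\Z[1/k]$. The number $a_X$ is unchanged if $X$ is replaced by a dense open subscheme. Moreover $a_X=a_{X'}$ if there is a finite surjection $X\to X'$ of integral varieties, since the push-forward multiplies ranks by the degree. By Noether normalization, we may assume that $X=\A^i$.

The diagonal in $(\A^i)^k=\Spec\operatorname{Sym}(P^{\oplus i})$ is the linear subspace with equations $V^{\oplus i}$. Its Koszul resolution gives $\Delta_*[\cO_X]=\lambda^i[\cO_{X^k}]=k^i\Psi[\cO_X]$ in $T(X)$, so that $a_X=k^{-i}$.
\end{proof}

Let $u$ be a regular function on $X$, with zero scheme $X_0$. There is a homomorphism
\[
u^!\colon K'_0(X)\to K'_0(X_0),\qquad [M]\mapsto[M/uM]-[\Ker(u\colon M\to M)],
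\]
which commutes with push-forward along closed immersions.

\begin{lemma}\label{lem:gysin}
We have $\psi_k\circ u^!=k\cdot u^!\circ\psi_k$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_k$ be the pull-backs of $u$ along the projections $X^k\to X$, and let $\cK$ be the Koszul complex of the equivariant morphism $P\otimes\cO_{X^k}\to\cO_{X^k}$ given by $v_a\mapsto u_a$. The rule $[N]\mapsto\sum_j(-1)^j[H_j(\cK\otimes N)]$ is $R$-linear, and defines a map $\kappa\colon T(X)\to T(X_0)$. We claim that
\[
\kappa\circ\Delta_*=k\cdot\Delta_*\circ u^!\qquad\text{and}\qquad\kappa\circ\Psi=\Psi\circ u^!.
\]

We have $P=V\oplus Fv$, where $v=(v_1+\dots+v_k)/k$. On the diagonal, $V$ is mapped to zero and $v$ to $u$. So $\Delta^*\cK$ is the tensor product of $\Lambda^\bullet V$, with zero differential, and the complex $u\colon\cO_X\to\cO_X$. This proves the first formula.

The group $K'_0(X)$ is generated by the classes of modules $M$ on which $u$ is either injective or zero. The complex $\cK\otimes M^{\boxtimes k}$ is the external product of $k$ copies of $u\colon M\to M$. If $u$ is injective on $M$, it is a resolution of $(M/uM)^{\boxtimes k}$, as required. If $u$ is zero on $M$, then $u^![M]=0$; the differential of the complex vanishes, and $\sum_j(-1)^j[\Lambda^jP]=(1-1)\lambda=0$, so that $\kappa\Psi[M]=0$ as well. This proves the second formula.

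Now $\Delta_*\psi_ku^!=\Psi u^!=\kappa\Psi=\kappa\Delta_*\psi_k=k\Delta_*u^!\psi_k$, and we conclude by \eqref{eq:iso}.
\end{proof}

\begin{proposition}\label{prop:relations}
The endomorphism $\psi_k-k^{-i}$ of $B_i(X)[1/k]$ vanishes on $A_i(X)[1/k]$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:homotopy}, it suffices to show that it takes the same value on $[E_0]$ and $[E_1]$, for any $i$-homotopy $E$. Let $S\subset X\times\A^1$ be the scheme-theoretic support of $E$. By Proposition \ref{prop:cycles} and \eqref{eq:cycle}, the element $(\psi_k-k^{-i-1})[E]$ of $K'_0(S)[1/k]$ comes from some $y\in K'_0(S')[1/k]$, where $S'\subset S$ is closed of dimension at most $i$. Choose a closed subscheme $Z\subset X$ of dimension at most $i$ which contains the fibres of $S$ over $0$ and $1$, and such that $S'\subset Z\times\A^1$. For $c=0,1$ we have $[E_c]=(t-c)^![E]$, so Lemma \ref{lem:gysin} gives
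\[
(\psi_k-k^{-i})[E_c]=k\cdot(t-c)^!(\psi_k-k^{-i-1})[E]=k\cdot(t-c)^!y\in K'_0(Z)[1/k].
\]
The right hand side does not depend on $c$. Indeed the pull-back $K'_0(Z)\to K'_0(Z\times\A^1)$ is bijective \cite[\S7, Proposition 4.1]{Quillen}, and each of $t^!$ and $(t-1)^!$ is its inverse.
\end{proof}

\section{Applications}\label{sec:applications}

From now on, $k$ ranges over the integers $\geq2$ that are invertible in $F$. For every prime $p$ and $n\geq1$, each class in $(\Z/p^n\Z)^\times$ contains such an integer.

\subsection{The kernel of \texorpdfstring{$\varphi_i$}{phi i}}\label{sec:kernel}

Proposition \ref{prop:relations} says that for $b\in B_i(X)[1/k]$ and $j\geq i$,
\begin{equation}\label{eq:step}
b\mapsto0\text{ in }B_{j+1}(X)[1/k]\quad\Longrightarrow\quad(\psi_k-k^{-j})b\mapsto0\text{ in }B_j(X)[1/k].
\end{equation}

\begin{theorem}\label{th:main}
If $X$ is a variety of dimension $d$ and $0\leq i\leq d$, then
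\[
\varphi_i\colon\CH_i(X)[1/(d-i)!]\to K'_0(X)_{(i/i-1)}[1/(d-i)!]
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Let $z$ be an $i$-cycle whose class lies in $\Ker\varphi_i$. By \eqref{eq:cycle} we have $z=\gamma(b)$, where $b\in B_i(X)$ maps into $K'_0(X)_{(i-1)}$. After subtracting an element coming from $B_{i-1}(X)$, we may assume that $b$ maps to zero in $K'_0(X)=B_d(X)$. Applying \eqref{eq:step} for $j=d-1,\dots,i+1$ in turn, we get
\[
\prod_{j=i+1}^{d-1}(\psi_k-k^{-j})\,b\in A_i(X)[1/k].
\]
By Proposition \ref{prop:cycles}, the cycle of this element is $\prod_{j=i+1}^{d-1}(k^{-i}-k^{-j})\,z$. By Corollary \ref{cor:rational}, the class of $z$ in $\CH_i(X)$ is therefore killed by
\[
k^m\prod_{s=1}^{d-i-1}(k^s-1)
\]
for some $m\geq0$. Given a prime $p>d-i$, choose $k$ generating $(\Z/p\Z)^\times$. Since $d-i-1<p-1$, the displayed integer is prime to $p$. So the class of $z$ has finite order, divisible by no prime $p>d-i$. As $\varphi_i$ is surjective, the theorem follows.
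\end{proof}

\begin{remark}
The finer bound of \cite[Proposition 5.2]{HM} follows in the same way. Let $C_i(X)^{(s)}$ be the quotient of $C_i(X)$ by the cycles of the elements of $\Ker(B_i(X)\to B_{i+s}(X))$. By \eqref{eq:step} with $j=i+s$, each element of the kernel of $C_i(X)^{(s)}\to C_i(X)^{(s+1)}$ is killed by $k^m(k^s-1)$ for some $m$. By the observation opening this section, our restriction on $k$ does not change the greatest common divisor of these bounds.
\end{remark}

\subsection{Splitting the filtration}

\begin{lemma}\label{lem:proper}
The operation $\psi_k$ commutes with the push-forward along any proper morphism $f\colon X\to X'$.
\end{lemma}
\begin{proof}
It suffices to check that $(f^k)_*\Psi[M]=\Psi f_*[M]$ for every module $M$. Let $H^+$ and $H^-$ be the sums of the modules $R^nf_*M$ for $n$ even and odd respectively. The K\"unneth formula over a field gives
\[
\bigoplus_nR^n(f^k)_*(M^{\boxtimes k})\simeq(H^+\oplus H^-)^{\boxtimes k},
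\]
where $G$ acts on the right according to the Koszul sign rule. The terms involving both $H^+$ and $H^-$ contribute zero to $T(X')$, as in the proof of Lemma \ref{lem:additive}. Since $\tr[\sgn]=(-1)^{k-1}$, the others contribute
\[
\Psi[H^+]+(-1)^k\tr[\sgn]\,\Psi[H^-]=\Psi[H^+]-\Psi[H^-].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\delta\colon K'_0(X)_{(i/i-1)}\otimes\Q\to K'_0(X)_{(i-1)}\otimes\Q$ be homomorphisms, defined for all varieties $X$, which commute with proper push-forwards and with restriction to open subschemes. Then $\delta=0$.
\end{lemma}
\begin{proof}
It suffices to show that $\delta_X:=\delta[\cO_X]$ vanishes when $X$ is integral of dimension $i$. For a proper surjection $f\colon X'\to X$ of such varieties we have $f_*\delta_{X'}=\deg(f)\,\delta_X$.

Let first $X=\Pp^i$, and let $q\colon X\to X$ square the coordinates. Then $q_*\delta_X=2^i\delta_X$. On the other hand, $q_*$ acts by $2^j$ on $K'_0(X)_{(j/j-1)}$, which is generated by a coordinate subspace. So $2^i$ is not an eigenvalue of $q_*$ on $K'_0(X)_{(i-1)}\otimes\Q$, and $\delta_X=0$.

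In general, by Chow's lemma and compatibility with open subschemes, we may assume that $X$ is projective. Choose a finite surjection $f\colon X\to\Pp^i$. Replacing $X$ by a finite cover, we may assume that it is the normalization of $\Pp^i$ in a finite normal extension of its function field. The automorphism group $\Gamma$ of this extension is transitive on each fibre of $f$ \cite[Theorem 9.3]{Matsumura}, so $f_*$ is injective on $\Gamma$-invariant cycles with rational coefficients.

Let $z$ be such a cycle, with $f_*z$ rationally equivalent to zero. For an integral closed subscheme $W\subset X$ and a nonzero rational function $g$ on $f(W)$, we have $f_*\div_W(g)=\deg(W/f(W))\div(g)$. Hence $f_*z=f_*w$ for some $w$ rationally equivalent to zero. Averaging, we may take $w$ invariant, and then $z=w$. Thus $f_*$ is injective on $(\CH_j(X)\otimes\Q)^\Gamma$ for all $j$. By Theorem \ref{th:main} it is injective on the invariants in each $K'_0(X)_{(j/j-1)}\otimes\Q$, hence on $(K'_0(X)\otimes\Q)^\Gamma$. As $\delta_X$ is invariant and $f_*\delta_X=\deg(f)\,\delta_{\Pp^i}=0$, we get $\delta_X=0$.
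\end{proof}

\begin{theorem}\label{th:split}
Let $i\geq0$ and $\Lambda=\Z[1/(i+1)!]$. The projections
\[
K'_0(X)_{(i)}\otimes\Lambda\to K'_0(X)_{(i/i-1)}\otimes\Lambda,
\]
where $X$ runs over all varieties, have sections which commute with proper push-forwards.
\end{theorem}
\begin{proof}
Put $r_k=k\prod_{s=1}^i(k^s-1)$. As in \cite{HM}, consider the endomorphism
\[
\prod_{j=0}^{i-1}\frac{\psi_k-k^{-j}}{k^{-i}-k^{-j}}
\]
of $K'_0(X)_{(i)}[1/r_k]$. By Proposition \ref{prop:cycles}, it kills $K'_0(X)_{(i-1)}[1/r_k]$ and induces the identity on the quotient. So it defines a section $s_k$ over $\Z[1/r_k]$, which commutes with restriction to open subschemes and, by Lemma \ref{lem:proper}, with proper push-forwards. By Lemma \ref{lem:unique}, the section $s_k\otimes\Q$ does not depend on $k$.

Fix $k$, and let $\Sigma$ be the finite set of primes $p>i+1$ dividing $r_k$. For $p\in\Sigma$ choose $k_p$ generating $(\Z/p\Z)^\times$. Then $r_{k_p}$ is prime to $p$, so that $s_{k_p}$ gives a section over $\Z_{(p)}$. The sequence
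\[
0\to\Lambda\to\Lambda[1/r_k]\oplus\bigoplus_{p\in\Sigma}\Z_{(p)}\xra{(a,(a_p))\mapsto(a-a_p)}\bigoplus_{p\in\Sigma}\Q\to0
\]
is exact and its last term is flat, so it remains exact after tensoring with any abelian group. The sections $s_k$ and $s_{k_p}$ agree over $\Q$, hence glue uniquely to a section over $\Lambda$. It commutes with proper push-forwards because they do.
\end{proof}

\end{document}
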